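\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\hch}{\widehat{\mathrm{ch}}_2}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\ddc}{\mathrm{dd^c}}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
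\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}
\theoremstyle{plain}
\newtheorem*{theox}{Main Theorem}
\newtheorem*{corox}{Corollary}
\numberwithin{equation}{section}

\title[Miyaoka--Yau equality for arbitrary pairs]{Miyaoka--Yau equality and uniformization of pairs with arbitrary singularities and coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\Delta)$ be a projective pair with rational coefficients and $K_X+\Delta\not\equiv0$. We assume nothing on its singularities or on the sign of $K_X+\Delta$. We show that if its canonical extension is semistable and the Miyaoka--Yau equality holds, then it is a klt, K-semistable log Fano pair of Picard number one, and we characterize these pairs by a conical projective structure. The pair has a conical Fubini--Study metric exactly when the extension is polystable. It is a finite quotient of a projective space when the coefficients are standard.
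\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Among K\"ahler--Einstein Fano manifolds of dimension $n$, the projective space is the only one that satisfies the Miyaoka--Yau equality
$$
\left(2(n+1)c_2(X)-nc_1(X)^2\right)\cdot c_1(X)^{n-2}=0.
$$
Tian \cite{Tia92} related this equality to the \emph{canonical extension}, the extension of $\cT_X$ by $\cO_X$ with class $c_1(X)$. Greb, Kebekus and Peternell \cite{GKP22} then replaced the metric by the semistability of this sheaf. They characterized in this way the quasi-\'etale quotients of $\PP^n$ and of abelian varieties among klt varieties with $-K_X$ nef. Dailly \cite{Dai25} allowed a boundary: a klt log Fano pair with standard coefficients is a quotient $(\PP^n/G,\Delta_G)$ if and only if its canonical extension is semistable and the Miyaoka--Yau equality holds. Here $\Delta_G$ is the branching divisor of the finite group $G$.

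The stability of the canonical extension of a K\"ahler--Einstein variety or pair is studied in \cite{Li21,DGP24,Dai26}. For $\Delta=0$, the equality case has been extended to K-stable klt varieties with big anticanonical divisor \cite{Jin25}, and to an inequality involving the delta invariant of a klt Fano variety \cite{HI26}. For non-standard coefficients, Panov \cite{Pan09} and de Borbon--Panov \cite{dBP25} construct flat cone metrics on $\PP^n$ from weighted hyperplane arrangements satisfying a similar equality; see also \cite{dB26} for cone metrics and parabolic bundles.

Dailly's theorem has three standing hypotheses: the pair is klt, the divisor $-(K_X+\Delta)$ is ample, and the coefficients are standard. The purpose of this paper is to remove all three. The first two become conclusions. Without the third, finite quotients give way to cone structures, whose holonomy can be infinite.

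By a \emph{pair} we mean a normal complex projective variety $X$ of dimension $n\geq2$ with a divisor $\Delta=\sum a_i\Delta_i$, $a_i\in(0,1]\cap\Q$, such that $K_X+\Delta$ is $\Q$-Cartier. When all $a_i<1$, a \emph{projective structure} on $(X,\Delta)$ is an atlas modelled on $\PP^n$, defined away from $|\Delta|$ and a set of codimension two, with local form $(z_1^{1-a_i},z_2,\dots,z_n)$ along $\Delta_i$. It is \emph{spherical} if its holonomy is unitary. It is \emph{block-unitary} if its holonomy is block triangular with unitary diagonal blocks (Definition~\ref{defproj}).

\begin{theox}
Let $(X,\Delta)$ be a pair with $K_X+\Delta\not\equiv0$, and let $H$ be any ample divisor. Then $(X,\Delta)$ has coefficients smaller than $1$ and carries a block-unitary projective structure if and only if the following two conditions hold:
\begin{itemize}
\item[$(i)$] the canonical extension of $(X,\Delta)$ is semistable with respect to $H$;
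\item[$(ii)$] $\left(2(n+1)c_2(X,\Delta)-nc_1(X,\Delta)^2\right)\cdot H^{n-2}=0$.
\end{itemize}
Under these conditions:
\begin{itemize}
\item[A.] The pair is klt, $-(K_X+\Delta)$ is ample, and $X$ is $\Q$-factorial of Picard number one.
\item[B.] The log Fano pair $(X,\Delta)$ is K-semistable.
\item[C.] The canonical extension is polystable if and only if $(X,\Delta)$ carries a spherical structure. The pair then has a singular K\"ahler--Einstein metric of constant holomorphic sectional curvature, with cone angle $2\pi(1-a_i)$ along $\Delta_i$.
\end{itemize}
\end{theox}

\begin{corox}
Let $(X,\Delta)$ be a pair with $K_X+\Delta\not\equiv0$ and coefficients in $\{1-\frac1m\mid m\geq2\}\cup\{1\}$, and let $H$ be ample. Then $(X,\Delta)\simeq(\PP^n/G,\Delta_G)$ for a finite group $G\subset\PGL(n+1,\C)$ if and only if $(i)$ and $(ii)$ hold.
\end{corox}

\emph{Remarks on the theorem:}

Since $X$ is only normal, the number $c_2(X,\Delta)\cdot H^{n-2}$ needs a definition. We follow Langer \cite{Lan00,Lan26}, who describes the discriminant of a reflexive sheaf as an infimum over vector bundles on alterations. For klt pairs with standard coefficients this gives the orbifold Chern number, so the corollary contains the theorem of \cite{Dai25}. No metric is assumed to exist. In particular, B and C deduce K-semistability and a K\"ahler--Einstein metric from slope stability, which is the direction opposite to \cite{Tia92,Li21,DGP24,Dai26}.

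The remaining hypothesis $K_X+\Delta\not\equiv0$ cannot be dropped, even for the klt conclusion and even when $\Delta=0$ (Example~\ref{join}). If the pair is klt with standard coefficients and $K_X+\Delta\equiv0$, then $(ii)$ characterizes torus quotients \cite[Thm.~B]{CGG24}. Hence, among \emph{all} klt pairs with standard coefficients, $(i)$ and $(ii)$ characterize the finite quotients of $\PP^n$ and of abelian varieties. This removes the nefness assumption from \cite[Thm.~1.3]{GKP22}. Finally, ``block-unitary'' cannot be replaced by ``spherical'' (Example~\ref{strict}).\\

\emph{Strategy of the proof:}

The proofs in \cite{GKP22,Dai25} use maximally quasi-\'etale covers and the Zariski--Lipman theorem. These require klt singularities, and the local smooth covers that they produce do not exist for general coefficients. We work instead on a smooth alteration $Z\to X$, where a twist of the canonical extension becomes numerically flat.

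The inclusion of $\cO$ in the canonical extension then defines a multivalued map $Z\to\PP^n$. Reading a developing map off a flat bundle is an idea found in \cite{Sim88} and \cite{Pan09}. The main point is to show that this map does not degenerate. Its differential defines an endomorphism of the canonical extension, which turns out to be a projector. Bott's partial connection, used as in \cite{Bea00}, shows that this projector is the identity. The Jacobian of the map then gives the klt property. One step of the minimal model program gives ampleness, and rescaling the flat connection gives K-semistability.\\

\emph{Organisation of the paper:}

Section~2 provides the tools on reflexive sheaves. Section~3 defines the canonical extension and projective structures of a pair. Section~4 proves the theorem and its corollary. Section~5 gives examples and classifies the log smooth pairs satisfying $(i)$ and $(ii)$.

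\section{Reflexive sheaves on normal varieties}

In this section, $Y$ is a normal projective variety of dimension $n\geq2$, $H$ is an ample divisor, and $\cF$ is a reflexive sheaf of rank $r$ on $Y$. An open subset is \emph{big} if its complement has codimension at least two. We often use the same letter for a divisor, its line bundle and their pullbacks.

An \emph{alteration} is a surjective generically finite morphism $\pi\colon Z\to Y$ with $Z$ smooth and projective. By equivariant resolution, each alteration is dominated by a \emph{Galois} one, meaning that a finite group $\Gamma$ acts on $Z$ over $Y$ with $\C(Z)^\Gamma=\C(Y)$.

\subsection{The second Chern character}

\begin{defi}
A \emph{model} of $\cF$ is a torsion free sheaf $\cG$ on an alteration $\pi\colon Z\to Y$, identified with $\pi^*\cF$ above a big open subset of $Y$. We set
$$
\ch(\cG):=\frac{\ch_2(\cG)\cdot(\pi^*H)^{n-2}}{\deg\pi},\qquad \hch(\cF):=\sup_{\cG}\ch(\cG).
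$$
\end{defi}

The supremum is finite. Indeed, a full flag of $\cF$ induces one on each model, and a rank one quotient $\cQ$ of this flag satisfies
$$
\ch_2(\cQ)\cdot H^{n-2}\leq\tfrac12c_1(\cQ)^2\cdot H^{n-2}\leq\frac{(c_1(\cQ)\cdot H^{n-1})^2}{2H^n}
$$
by the Hodge index theorem. After division by $\deg\pi$, the last term does not depend on the model.

It suffices to use locally free models. Passing to the bidual does not decrease $\ch$, and the bidual becomes locally free after a modification in codimension three, which does not change $\ch$. Pulling back a locally free model to a higher alteration preserves $\ch$. Hence reflexive pullback by a finite cover multiplies $\hch$ by the degree. For a line bundle $M$, the projection formula gives
\begin{equation}\label{twist}
\hch(\cF\otimes M)=\hch(\cF)+\left(c_1(\cF)\cdot M+\tfrac r2M^2\right)\cdot H^{n-2}.
\end{equation}

\begin{lemm}\label{basic}
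$(a)$ If $\cF$ is locally free in codimension two, then $\hch(\cF)=\ch_2(\cF)\cdot H^{n-2}$.

$(b)$ Let $0\to\cO_Y\to\cE\to\cF\to0$ be an exact sequence that splits near any finite set of scheme points. Then $\hch(\cE)=\hch(\cF)$.
\end{lemm}

\begin{proof}
$(a)$ The pullback of $\cF$ to a resolution, modulo torsion, gives the inequality $\geq$. For the other one, fix a model $\cG$. Cutting by general hypersurfaces, we may assume that $n=2$ and that $\cF$ is locally free. Then $\cG=\pi^*\cF$ outside $\pi^{-1}(\Sigma)$, with $\Sigma$ finite. A trivialization of $\cF$ near $\Sigma$ defines full flags of $\pi^*\cF$ and $\cG$. Their quotients have the form $J_i\otimes M_i$ and $I_i\otimes M_i(B_i)$. Here $B_i$ is a divisor supported on $\pi^{-1}(\Sigma)$, the line bundle $M_i$ is trivial near $\pi^{-1}(\Sigma)$, and $I_i\subset J_i$ are ideals of finite colength. Thus $\ch_2(\cG)-\ch_2(\pi^*\cF)\leq\frac12\sum B_i^2\leq0$.

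$(b)$ A model of $\cE$ is an extension of a model of $\cF$ by a model of $\cO_Y$. So $\hch(\cE)\leq\hch(\cF)$ by $(a)$. Conversely, let $\cG$ be a model of $\cF$, equal to $\pi^*\cF$ above a big open set $U$ on which $\cF$ is locally free. Choose a splitting on an open set $W$ containing the generic points of $Y\setminus U$. Glue $\pi^*\cE$ above $U$ with $\cO\oplus\cG$ above $W$, and extend the result to a torsion free sheaf on $Z$. This model of $\cE$ has the same $\ch$ as $\cG$, because $Y\setminus(U\cup W)$ has codimension at least three.
\end{proof}

\subsection{The case of surfaces}

\begin{prop}\label{attained}
If $n=2$, then $\hch(\cF)=\ch(\cG)$ for some locally free model $\cG$.
\end{prop}

\begin{proof}
Fix a resolution $S\to Y$, isomorphic above $Y_\reg$, whose exceptional divisor $\sum B_i$ has simple normal crossings.

\emph{Parabolic models.} Consider a vector bundle $\cP$ on $S$ extending $\cF_{|Y_\reg}$, together with a full flag of subbundles $(\cP_{i,a})_{a}$ of each $\cP_{|B_i}$. Let $\Pi$ be the polytope of weights $\alpha$ with $1\geq\alpha_{i,1}\geq\dots\geq\alpha_{i,r}\geq0$ for each $i$. For $\alpha\in\Pi$ with denominator $k$, take a Kawamata cover $q\colon S'\to S$ with $q^*B_i=kB_i'$.

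Near a general point of $B_i=\{x=0\}$, take a frame $(e_a)$ of $\cP$ adapted to the flag, and let $\cP(\alpha)\supset q^*\cP$ be generated by the $x^{-\alpha_{i,a}}e_a$. At a point $p\in B_i\cap B_j$ with $B_j=\{y=0\}$, there is a frame adapted to both flags up to a permutation $\tau_p$. There we use the generators $x^{-\alpha_{i,a}}y^{-\alpha_{j,\tau_p(a)}}e_a$. This defines a locally free model $\cP(\alpha)$, and $\ch(\cP(\alpha))=\ell_\cP(\alpha)+Q_\tau(\alpha)$, where
\begin{align*}
\ell_\cP(\alpha)&=\ch_2(\cP)+\sum_{i,a}\alpha_{i,a}\deg(\cP_{i,a}/\cP_{i,a-1}),\\
Q_\tau(\alpha)&=\frac12\sum_{i,a}\alpha_{i,a}^2B_i^2+\sum_{i<j}\ \sum_{p\in B_i\cap B_j}\ \sum_a\alpha_{i,a}\alpha_{j,\tau_p(a)}.
\end{align*}
This is the usual formula for the parabolic Chern character \cite[Ch.~3]{Moc06}. It can be checked by raising the weights by $1/k$ at a time, each step being an elementary transformation along some $B_i'$.

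\emph{There is a best parabolic model.} There are finitely many choices for $\tau=(\tau_p)$; fix one. The values of $\ell_\cP$ at the vertices of $\Pi$ lie in $\frac12\Z$. They are bounded above, since $\hch(\cF)$ is finite. By Dickson's lemma, there are finitely many flagged bundles such that each $\ell_\cP$ is dominated at all vertices, hence on $\Pi$, by the function $\ell$ of one of them.

Moreover, a rational quadratic polynomial attains its maximum on $\Pi$ at a rational point. Indeed, a maximizer is a critical point of the restriction to an open face, and these critical points form a rational affine subspace on which the polynomial is constant. So $\ch$ attains its supremum on parabolic models.

\emph{Each model is dominated by a parabolic one.} Let $\cG$ be a locally free model on an alteration $Z$, which we may assume to be Galois over $S$ with group $\Gamma$. Fix a finite set $\Sigma\subset Y$ outside which $\cG=\pi^*\cF$. The locally free models on $Z$ with this property have $\ch_2\in\frac12\Z$, so some of them maximize $\ch_2$. If $\cG'$ and $\cG''$ are maximizers, the exact sequence
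$$
0\longrightarrow\cG'\cap\cG''\longrightarrow\cG'\oplus\cG''\longrightarrow\cG'+\cG''\longrightarrow0
$$
shows that the vector bundle $\cG'\cap\cG''$ is a maximizer too. Intersecting the translates of a maximizer, we may therefore assume that $\cG$ is $\Gamma$-invariant.

Let $R$ be the local ring of $S$ at the generic point of $B_i$. Let $R'$ be its integral closure in $\C(Z)$, with radical $\mathfrak r$ and ramification index $e$. Let $\Lambda$ be the $R'$-lattice defined by $\cG$, and set $\Lambda_j:=(\mathfrak r^j\Lambda)^\Gamma$. By Galois descent, $\Lambda_j/\Lambda_{j+1}$ is a form of the part of $\mathfrak r^j\Lambda/\mathfrak r^{j+1}\Lambda$ fixed by inertia. For $0\leq j<e$, these parts account for all the eigenspaces of inertia on $\Lambda/\mathfrak r\Lambda$. Hence a basis $(e_a)$ of $\Lambda_0$ adapted to the filtration, with $e_a\in\Lambda_{j_a}\setminus\Lambda_{j_a+1}$, satisfies $\Lambda=\bigoplus\mathfrak r^{-j_a}e_a$.

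The lattices $\Lambda_0$, the flags given by these bases and the weights $j_a/e$ define a parabolic model $\cP(\alpha)$. On a common alteration, it agrees with $\cG$ above the complement of a finite subset of $S$. So $\cG$ pulls back to a model of the vector bundle $\cP(\alpha)$, and Lemma~\ref{basic}$(a)$ gives $\ch(\cG)\leq\ch(\cP(\alpha))$.
\end{proof}

\subsection{Flatness}

A vector bundle on a projective manifold is \emph{numerically flat} if it and its dual are nef. Equivalently, it is an iterated extension of unitary flat bundles \cite[Thm.~1.18]{DPS94}. By Simpson's correspondence \cite[Cor.~3.10 and the remarks following it]{Sim92}, such a bundle has a \emph{canonical} flat holomorphic connection. This connection is the unitary one on a unitary flat bundle, it is compatible with pullbacks, and every morphism of numerically flat bundles is parallel for it.

We call a linear representation \emph{block-unitary} if its composition factors are unitarizable. The monodromy of the canonical connection is block-unitary. By Clifford's theorem, this property can be tested on a normal subgroup of finite index.

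\begin{lemm}\label{extension}
Let $\cG$ be numerically flat on an alteration $\pi\colon Z\to Y$. Let $U\subset Y$ be a big open set and $W\subset Y$ a Zariski open set. Then every section of $\cG$ on $\pi^{-1}(U\cap W)$ extends to $\pi^{-1}(W)$.
\end{lemm}

\begin{proof}
After blowing up $Z$, a nonzero rational section generates a line subbundle $\cO(B)\subset\cG$, where $B$ is its divisor. The divisor $-B$ is nef, since $\cO(-B)$ is a quotient of $\cG^\vee$. Above $W$, the negative part of $B$ is exceptional. The negativity lemma \cite[Lemma~3.39]{KM98}, applied to the Stein factorization of $\pi$, shows that $B$ is effective above $W$.
\end{proof}

Consequently, morphisms of reflexive sheaves extend to their numerically flat models on a common alteration. Such a model is therefore unique. On a Galois alteration, the model and its canonical connection are $\Gamma$-invariant.

The next statement is a form of the equality case of Bogomolov's inequality. See \cite{GKP22} for klt varieties, and \cite{Che22,Lan26} for Bogomolov's inequality on normal varieties.

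\begin{theo}\label{flat}
Assume that $c_1(\cF)\cdot H^{n-1}=0$. If $\cF$ is $H$-semistable, then $\hch(\cF)\leq0$. Moreover, the following are equivalent:
\begin{itemize}
\item[$(a)$] $\cF$ is $H$-semistable and $\hch(\cF)=0$;
\item[$(b)$] $\cF_{|Y_\reg}$ is analytically the flat bundle of a block-unitary representation of $\pi_1(Y_\reg)$;
\item[$(c)$] $\cF$ has a numerically flat model.
\end{itemize}
If the representation in $(b)$ is unitary, then $\cF$ is polystable. If $\cF$ is polystable, then the canonical connection of the model in $(c)$ is unitary.
\end{theo}

\begin{proof}
\underline{$(c)\Rightarrow(b)$.} Take the model $\cG$ on a Galois alteration. Invariant holomorphic $1$-forms descend, so its canonical connection descends to $\cF$ on a big open subset of $Y_\reg$. The resulting flat bundle extends to $Y_\reg$, where it equals $\cF$ by reflexivity. Its monodromy is block-unitary because this holds on a normal subgroup of finite index. The flat bundles $\cG$ and $\pi^*\cF$ agree on a Zariski open subset of $\pi^{-1}(Y_\reg)$, hence on all of it. Every curve in $Y$ has a finite cover that lifts to $Z$, so we also obtain:
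\begin{itemize}
\item[$(*)$] on each smooth projective curve $C\subset Y_\reg$, the bundle $\cF_{|C}$ is numerically flat and the induced connection is its canonical connection.
\end{itemize}

\underline{$(b)\Rightarrow(c)$.} We use Kashiwara's theorem: quasi-unipotence at infinity of a local system does not depend on the normal compactification on which it is tested (\cite[Thm.~3.1]{Kas81}; see also \cite{EK21}). The complement of $Y_\reg$ in $Y$ contains no divisor. Hence the local monodromies at the boundary of a log resolution are quasi-unipotent. They become unipotent on a Kawamata cover $Z$ of this resolution.

The unitary composition factors then have trivial local monodromies, so they extend to $Z$. Deligne's canonical extension \cite{Del70} is an exact functor, so it yields a numerically flat bundle $\cG$ on $Z$. On the Stein factorization of $Z\to Y$, the sheaves defined by $\cG$ and $\cF$ are analytically isomorphic on a big open set. This isomorphism is algebraic by reflexivity and GAGA. So $\cG$ is a model of $\cF$.

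\underline{The inequality, and $(a)\Rightarrow(c)$ for $n=2$.} Let $n=2$ and let $\cG$ be a locally free model of a semistable $\cF$. It is semistable for the nef and big divisor $\pi^*H$. Filter it with torsion free $\pi^*H$-stable quotients $\cQ_i$ of degree zero. Each $\cQ_i$ remains stable for an ample perturbation of $\pi^*H$. Bogomolov's inequality and the Hodge index theorem give
$$
\ch_2(\cQ_i)\leq\ch_2(\cQ_i^{\vee\vee})\leq\frac{c_1(\cQ_i)^2}{2\,\mathrm{rk}\,\cQ_i}\leq0.
$$
Thus $\ch(\cG)\leq0$. If $\hch(\cF)=0$, Proposition~\ref{attained} provides $\cG$ for which all these inequalities are equalities. Each $\cQ_i$ is then a stable vector bundle with numerically trivial Chern classes, hence unitary flat \cite{Don85}. This proves $(c)$.

In higher dimension, the inequality follows by restricting each model above a general complete intersection surface, using Flenner's restriction theorem \cite[Thm.~7.1.1]{HL10}.

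\underline{$(c)\Rightarrow(a)$.} By $(*)$, $\cF$ is semistable on general complete intersection curves, hence semistable. The numerically flat model gives $\hch(\cF)\geq0$.

\underline{$(a)\Rightarrow(b)$ for $n\geq3$.} We use induction on $n$. Let $D\in|mH|$ be very general, with $m\gg0$. Then $D$ is normal, $D_\reg=D\cap Y_\reg$, and $\cF_{|D}$ is reflexive and semistable. Restricting a maximizing sequence of models gives $\hch(\cF_{|D})\geq0$. So $\cF_{|D_\reg}$ has a block-unitary flat connection satisfying $(*)$. By the Lefschetz theorem \cite[II.1.2]{GM88}, it comes from a representation $\rho_D$ of $\pi_1(Y_\reg)$. Deligne's extension provides a reflexive algebraic sheaf $\cF'$ on $Y$ extending the flat bundle of $\rho_D$.

Now choose a very general $D'\in|m'H|$, with $m'$ so large that the same construction applies and $H^1(Y,\mathcal{H}om(\cF,\cF')(-D'))=0$. A general complete intersection curve $C\subset D\cap D'$ lies in $Y_\reg$, and $\pi_1(C)\to\pi_1(Y_\reg)$ is onto. By $(*)$, the representations $\rho_D$ and $\rho_{D'}$ are isomorphic on $\pi_1(C)$, hence isomorphic. Thus $\cF_{|D'}\simeq\cF'_{|D'}$, first on $D'_\reg$ and then on $D'$ by reflexivity and GAGA. This isomorphism lifts to $u\colon\cF\to\cF'$. The zero divisor of $\det u$ misses $D'_\reg$, so it is empty because $D'$ is ample. Hence $u$ is an isomorphism.

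\underline{Polystability.} An irreducible unitary representation remains irreducible on a general complete intersection curve, where it defines a stable bundle. This gives the first assertion. Conversely, assume that $\cF$ is polystable. A flat subbundle for the connection induced by the model is algebraic of degree zero, so it is a direct summand of $\cF$. The corresponding projector extends to the model by Lemma~\ref{extension}, so it is parallel. The monodromy is therefore semisimple, hence unitary.
\end{proof}

\section{Pairs}

\subsection{Adapted canonical extension}

Let $(X,\Delta)$ be a pair. Fix a canonical divisor and set
$$
L:=-\frac1{n+1}(K_X+\Delta).
$$
Let $\cA$ be the Atiyah algebra of the $\Q$-line bundle $L$ on $X_\reg$. It is an extension of $\cT_X$ by $\cO_X$. A local trivialization $\ell^m$ of a Cartier multiple $mL$ identifies $\cA$ with $\cO_X\oplus\cT_X$, the element $(g,v)$ acting on $u\ell$ by $(gu+v(u))\ell$.

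A finite Galois cover $f\colon Y\to X$ with $Y$ normal is \emph{adapted} if $f^*\Delta$ is integral. There is a big open set $U\subset X_\reg$ above which $f$ has local forms
\begin{equation}\label{normal}
(w,z_2,\dots,z_n)\longmapsto(z_1,\dots,z_n)=(w^k,z_2,\dots,z_n),\qquad\Delta=a\{z_1=0\},
\end{equation}
with $k\geq1$, $0\leq a\leq1$ and $ak\in\Z$. We write $\partial_j$ for $\partial/\partial z_j$.

\begin{defi}
The \emph{adapted tangent sheaf} $\cT=\cT_{X,\Delta,f}$ is the reflexive sheaf on $Y$ that, above $U$, is the subsheaf of $f^*\cT_X$ generated by $w^{ak}\partial_1,\partial_2,\dots,\partial_n$. The \emph{canonical extension} $\cE=\cE_{X,\Delta,f}$ is the reflexive extension to $Y$ of the preimage of $\cT$ in $f^*\cA$. We set $c_1(X,\Delta):=-(K_X+\Delta)$ and
$$
c_2(X,\Delta)\cdot H^{n-2}:=\frac12c_1(X,\Delta)^2\cdot H^{n-2}-\frac{\hch(\cT)}{\deg f},
$$
where $\hch$ is computed with $f^*H$.
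\end{defi}

There is an exact sequence
$$
0\longrightarrow\cO_Y\overset{s}{\longrightarrow}\cE\longrightarrow\cT\longrightarrow0,
$$
which splits above any open set where a multiple of $L$ is trivial. Passing to a higher cover replaces $\cT$ and $\cE$ by their reflexive pullbacks. So the number $c_2(X,\Delta)\cdot H^{n-2}$ does not depend on $f$. Neither does the semistability or the polystability of $\cE$ with respect to $f^*H$ \cite[Sect.~3.2]{HL10}, which is what the main theorem refers to.

\begin{rema}
For a klt pair with standard coefficients, $\cE$ is the adapted canonical extension of \cite{Dai25}. In that case Mumford's construction provides a cover on which $\cT$ is locally free in codimension two, and the orbifold Chern class is $c_2(\cT)/\deg f$; see \cite{GT22,CGG24}. By Lemma~\ref{basic}$(a)$, it agrees with our definition.
\end{rema}

From now on we choose $f$ such that $f^*L$ is an integral Cartier divisor. This is achieved by extracting roots of finitely many local equations of $mL$. We put $\cV:=\cE\otimes L^{-1}$, so that $\det\cV=\cO_Y$. Lemma~\ref{basic}$(b)$ and \eqref{twist} give
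$$
\left(2(n+1)c_2(X,\Delta)-nc_1(X,\Delta)^2\right)\cdot H^{n-2}=-\frac{2(n+1)}{\deg f}\,\hch(\cV).
$$
\emph{Thus $(i)$ and $(ii)$ say that $\cV$ satisfies the equivalent conditions of Theorem~\ref{flat}.}

\subsection{Projective structures}

\begin{defi}\label{defproj}
Assume that all $a_i<1$. A \emph{projective structure} on $(X,\Delta)$ consists of a big open set $U\subset X_\reg$ and a maximal atlas on $U\setminus|\Delta|$ with charts in $\PP^n$ and transition maps in $\PGL(n+1,\C)$. We require that near each point of $U\cap\Delta_i$ there are coordinates with $\Delta_i=\{z_1=0\}$ in which the branches of
$$
[1:z_1^{1-a_i}:z_2:\dots:z_n]
$$
are charts. The structure is \emph{block-unitary} if the preimage of its holonomy group in $\SL(n+1,\C)$ is block-unitary. It is \emph{spherical} if its holonomy group is conjugate into $\mathrm{PU}(n+1)$.
\end{defi}

On a spherical structure, the Fubini--Study metric induces a metric of constant holomorphic sectional curvature with cone angle $2\pi(1-a_i)$ along $\Delta_i$. The definition imposes no condition in codimension two.

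\section{Proof of the main Theorem}

Let $(X,\Delta)$ be a pair with $L\not\equiv0$. We consider the assertions:

\noindent$(\mathrm{Proj})$: \emph{all $a_i<1$ and $(X,\Delta)$ carries a block-unitary projective structure;}

\noindent$(\mathrm{Unif})$: \emph{conditions $(i)$ and $(ii)$ hold.}

\subsection{(Proj) implies (Unif)}\label{easy}

Shrink $U$ so that \eqref{normal} holds. Near each point of $f^{-1}(U)$, the charts pull back to a holomorphic map $\dev$ to $\PP^n$, unique up to the holonomy group. Above $\Delta_i$ it has the form $(u_1,\dots,u_n)=(w^{k-ak},z_2,\dots,z_n)$. The charts send $z_1^a\partial_1$ to $(1-a)\partial/\partial u_1$. Hence they identify $\cT$ with $\dev^*\cT_{\PP^n}$, and $(n+1)L$ with $\dev^*\cO(n+1)$.

The local trivializations $z_1^a\partial_1\wedge\dots\wedge\partial_n$ and $\partial/\partial u_1\wedge\dots\wedge\partial/\partial u_n$ correspond up to a constant, so the associated splittings of the Atiyah algebras correspond too. Thus $\cE$ is the pullback of the Atiyah algebra of $\cO(1)$, which is the Euler bundle $\C^{n+1}\otimes\cO(1)$. Locally, we get
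$$
\cV\simeq\C^{n+1}\otimes\left(\dev^*\cO(1)\otimes L^{-1}\right).
$$
The $(n+1)$-th power of the last factor is trivialized, so this factor has a generator defined up to an $(n+1)$-th root of unity. The transition functions of $\cV$ are then locally constant, with values in the preimage of the holonomy group in $\SL(n+1,\C)$. This flat structure extends from $f^{-1}(U)$ to $Y_\reg$. Theorem~\ref{flat} gives $(\mathrm{Unif})$. It also shows that $\cE$ is polystable if the structure is spherical.

\subsection{(Unif) implies (Proj)}

By Theorem~\ref{flat}, the sheaf $\cV$ has a numerically flat model $\cG$. We take it on a Galois alteration $\pi\colon Z\to X$ with group $\Gamma$, and we replace $Y$ by the Stein factorization of $\pi$. By Lemma~\ref{extension}, the action of $\Gamma$ on $\cV$ extends to $\cG$ and preserves its canonical connection $\nabla$. The trivialization of $\det\cV$ also extends to $\det\cG$. We shrink $U$ so that $Z^\circ:=\pi^{-1}(U)$ is isomorphic to $f^{-1}(U)$, the local forms \eqref{normal} hold, and $\cG=\cV$ on $Z^\circ$.\\

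\noindent\textbf{Step 1: $s$ defines a line subbundle $L^{-1}\subset\cG$.}

Locally on $Y$, the line bundle $L$ is trivial and $s$ has a retraction $\cE\to\cO_Y$. Lemma~\ref{extension} extends both $s$ and this retraction to $Z$. So $s$ is a nowhere vanishing section of $\cG\otimes L$. In particular $L$ is nef, being a quotient of $\cG^\vee$ on $Z$.

The quotient $\widetilde\cT:=(\cG\otimes L)/\cO_Zs$ is a locally free model of $\cT$, with determinant $(n+1)L$. The second fundamental form of $L^{-1}\subset\cG$ is a morphism
$$
\sigma\colon\cT_Z\longrightarrow\widetilde\cT,\qquad v\longmapsto\ell\,\nabla_v(s/\ell)\bmod s,
$$
where $\ell$ is a local generator of $L$.\\

\noindent\textbf{Step 2: the derivative of $s$ defines a projector of $\cE$.}

Let $\cA'$ be the Atiyah algebra of $L$ on $Z^\circ$. The differential of $\pi$ induces a morphism $\iota\colon\cA'\to\pi^*\cA$, which is generically an isomorphism. A section $\xi$ of $\cA'$ acts on $\cE=\cG\otimes L$, through $\nabla$ on the first factor and tautologically on the second. Define
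$$
\Psi\colon\cA'\longrightarrow\cE,\quad\xi\longmapsto\xi\cdot s,\qquad\text{and}\qquad\Phi:=\Psi\circ\iota^{-1}.
$$
The rational endomorphism $\Phi$ of $\pi^*\cA$ is $\Gamma$-equivariant, so it comes from a rational endomorphism of $\cA$. It satisfies $\Phi(s)=s$.

In the coordinates \eqref{normal}, a local splitting of $\cA$ gives the following generators:
$$
\pi^*\cA=\langle s,\partial_1,\partial_j\rangle,\qquad\iota(\cA')=\langle s,w^{k-1}\partial_1,\partial_j\rangle,\qquad\cE=\langle s,w^{ak}\partial_1,\partial_j\rangle\qquad(j\geq2).
$$
We have $\Phi(\iota(\cA'))\subset\cE$. So $\Phi(\partial_j)\in\cE$ for $j\geq2$, and $\Phi(\partial_1)$ has a pole of order less than $k$ in $w$. Its coefficients are functions of $z$, so it has no pole. Hence $\Phi$ is a regular endomorphism of $\cA_{|U}$. It preserves $\cE$, because $w^{ak}\pi^*\cA\subset\cE$.

By Lemma~\ref{extension}, $\Phi$ extends to an endomorphism of $\cG$, which is necessarily parallel. Therefore
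$$
\Phi(\xi\cdot s)=\xi\cdot\Phi(s)=\xi\cdot s
$$
for all $\xi$. This means that $\Phi^2=\Phi$.\\

\noindent\textbf{Step 3: $\Phi$ is the identity.}

Suppose that $\cA_0:=\ker\Phi$ has rank $r>0$, and set $\cA_1:=\mathrm{im}\,\Phi$. Since $s\in\cA_1$, we get a decomposition $\cT_U=\cT_0\oplus\cT_1$, with $\cT_0\simeq\cA_0$ and $\cT_1=\cA_1/\cO s$. For a $\Q$-line bundle $M$ on $U$, write its Atiyah class as
$$
c(M)=c^0(M)+c^1(M)\in H^1(U,\cT_0^\vee)\oplus H^1(U,\cT_1^\vee).
$$
The component $c^j(M)$ vanishes if $M$ has a partial connection along $\cT_j$. The lifting $\cT_0\simeq\cA_0\subset\cA$ gives $c^0(L)=0$. The formula $(v,u)\mapsto\mathrm{pr}_{\cT_0}[v,u]$ defines a partial connection on $\cT_0$ along $\cT_1$, so $c^1(\det\cT_0)=0$.

Along $\Delta_i$ we have $a>0$, so the $\partial_1$-component of $\Phi(\partial_j)$ vanishes on $\Delta_i$ for $j\geq2$. The projector induced by $\Phi$ on $\cT_U$ thus preserves the tangent bundle of $\Delta_i$. It acts on the normal bundle by $0$ or $1$. Let $I$ be the set of indices for which it acts by $0$. For $i\in I$, the bundle $\cT_1$ is tangent to $\Delta_i$, so $c^1(\Delta_i)=0$.

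Let $\cE_0:=\cE\cap\pi^*\cA_0$. Near $\pi^{-1}(\Delta_i)$, the quotient $\pi^*\cA/\cE$ is a line bundle on the divisor $a_i\pi^*\Delta_i$. It coincides with its summand $\pi^*\cA_0/\cE_0$ if $i\in I$, and this summand is zero otherwise. Hence
$$
\det\cE_0=\pi^*\Big(\det\cT_0-\sum_{i\in I}a_i\Delta_i\Big).
$$
On the other hand, $\cE_0\otimes L^{-1}$ is a flat summand of $\cV$, so its determinant has zero Atiyah class. The pullback $H^1(U,\Omega^1_U)\to H^1(Z^\circ,\Omega^1_{Z^\circ})$ is injective, because it is split by the trace. We obtain
$$
r\,c(L)=c(\det\cT_0)-\sum_{i\in I}a_i\,c(\Delta_i),
$$
and therefore $c^1(L)=0$. Altogether $c(L)=0$. Restricting to a complete intersection curve in $U$ gives $L\cdot H^{n-1}=0$. Since $L$ is nef, we get $L\equiv0$, a contradiction.\\

\noindent\textbf{Step 4: $(X,\Delta)$ is klt.}

By Step 3, $\sigma$ coincides generically with $\mathrm{d}\pi$. The determinant of $\sigma\colon\cT_Z\to\widetilde\cT$ is a regular section, and its divisor is
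\begin{equation}\label{jacobian}
R:=K_Z-\pi^*(K_X+\Delta).
\end{equation}
So $R\geq0$, and all log discrepancies of $(Z,-R)$ are positive. By \cite[Prop.~5.20]{KM98}, the same holds for $(X,\Delta)$. Thus the pair is klt, and in particular all $a_i<1$.\\

\noindent\textbf{Step 5: the projective structure.}

In flat frames of $\cG$, the subbundle $L^{-1}$ defines a multivalued holomorphic map $\dev\colon Z\to\PP^n$ with differential $\sigma$. Take $y\in Z^\circ$ and coordinates \eqref{normal} centred at $y$. The branch of $\dev$ with values in the space of lines of $\cG_y$ is equivariant under the stabilizer $\mu_k$ of $y$. Use the basis $s,w^{ak}\partial_1,\partial_2,\dots,\partial_n$ of $\cE_y$ to write $\dev=[1:u_1:\dots:u_n]$. Then $w^{ak}u_1,u_2,\dots,u_n$ are $\mu_k$-invariant. By \eqref{jacobian}, the Jacobian of $\dev$ is $w^{k-1-ak}$ times a unit.

If $a=0$, the $u_j$ are functions of $z$, and they form a coordinate system on $X$. If $a>0$, then $u_1=w^{k-ak}g(z)$ with $g$ holomorphic, and the Jacobian equals
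$$
w^{k-1-ak}\left((k-ak)\,g\,\det(\partial_lu_j)_{j,l\geq2}+O(w^k)\right).
$$
So $g$ and the determinant are units. Hence $(z_1g^{1/(1-a)},u_2,\dots,u_n)$ is a coordinate system on $X$, and in it $\dev$ has the form required by Definition~\ref{defproj}.

Since $\Gamma$ preserves $\nabla$, these charts form a projective structure on $(X,\Delta)$. On a normal subgroup of finite index, its holonomy is the projectivized monodromy of $\nabla$. The structure is therefore block-unitary, which proves $(\mathrm{Proj})$. If $\cE$ is polystable, then $\nabla$ is unitary by Theorem~\ref{flat}. The holonomy is then relatively compact, so the structure is spherical.

\subsection{Proof of A}

Let $(X',\Delta')\to(X,\Delta)$ be a small $\Q$-factorialization \cite{BCHM10}. It is crepant, and $K_{X'}+\Delta'$ is not nef because $L$ is nef and $L\not\equiv0$. Let $X'\to B$ be the contraction of a negative extremal ray.

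Suppose that this contraction is birational, and let $(X'',\Delta'')$ be the result of the divisorial contraction or of the flip. Set $L'':=-(K_{X''}+\Delta'')/(n+1)$. Enlarge $Z$ so that it dominates $X''$ and $L''$ is Cartier on the corresponding Stein factorization. A big open subset of $X''$ is isomorphic to an open subset of $U$. Hence $\cG$ is also a numerically flat model of the twisted canonical extension of $(X'',\Delta'')$. By Step 1 applied to both pairs, the divisor of the rational section $s$ of $\cG$ equals both $-L$ and $-L''$ on $Z$. The two pairs are thus crepant. This is impossible, since a step of the minimal model program strictly increases some discrepancy \cite[Lemma~3.38]{KM98}.

So $X'\to B$ is of fibre type. Suppose that $\dim B>0$. The complement of $U$ has codimension at least two in a general fibre. So there is a complete curve $C\subset U$ in this fibre, passing through a general point. Let $C'$ be the normalization of a curve of $Z$ above $C$. Since $L\cdot C>0$, the quotient $\widetilde\cT_{|C'}$ of $(\cG\otimes L)_{|C'}$ is ample. But the differential of $X'\to B$ gives a nonzero map from $\widetilde\cT_{|C'}$ to a trivial bundle, which is absurd.

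Hence $B$ is a point and $X'$ has Picard number one. It follows that $X'=X$ and that $L$ is ample. With Step 4, this proves A.

\subsection{Proof of B and C}

We write metrics on $L$ additively. A bounded psh metric $u$ on $L$ over $X$ defines the adapted measure $e^{-(n+1)u}$ of the pair. Let $\mu_u$ and $\MA(u)$ be the probability measures proportional to $e^{-(n+1)u}$ and $(\ddc u)^n$. The Ding functional is
$$
\mathbf D(u)=-\mathbf E(u)-\frac1{n+1}\log\int_Xe^{-(n+1)u},
$$
where $\mathbf E$ is the primitive of $\MA$.

We use two facts from \cite{BBEGZ19} and \cite[Sects.~3 and 4]{Ber16}. First, the pair is K-semistable if $\mathbf D$ is bounded below. Second, $\mathbf D$ is convex along weak geodesics, and its initial slope is at least $\int\dot u_0\,(\mu_u-\MA(u))$. The geodesic from $u$ to $v$ satisfies $|\dot u_0|\leq\|v-u\|_\infty$. So, with the total variation norm on measures,
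\begin{equation}\label{ding}
\mathbf D(v)\geq\mathbf D(u)-\|v-u\|_\infty\,\|\MA(u)-\mu_u\|.
\end{equation}

\noindent\underline{Almost Einstein metrics.} The socle filtration of the flat bundle $\cG$ is $\Gamma$-invariant, with unitary quotients $\cG_1,\dots,\cG_p$. Choose $\Gamma$-invariant flat metrics $h_i$ on them and a $\Gamma$-invariant smooth splitting $\cG=\bigoplus\cG_i$. Then $\nabla=\nabla_0+N$, where $\nabla_0$ is the sum of the unitary connections and $N$ is strictly upper triangular. For small $t>0$, let $h_t$ be the multiple of $\bigoplus t^{-2i}h_i$ with determinant $1$. Fix a K\"ahler form $\omega$ on $Z$. Below, constants do not depend on $t$.

Measured with $h_t$ and $\omega$, both $N$ and $\nabla_0N$ are $O(t)$. So the Chern connection of $h_t$ is $\nabla+O(t)$, and its curvature is $O(t)$. Let $\psi_t:=\log|s/\ell|^2_{h_t}$ be the induced metric on $\pi^*L$. It satisfies $|\psi_t-\psi_1|\leq C|\log t|$. Let $\theta_t\geq0$ be the $(1,1)$-form given by the squared norm of $\sigma$ for $h_t$, normalized like $\ddc$. The Gauss equation and \eqref{jacobian} give
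\begin{equation}\label{gauss}
\pm(\ddc\psi_t-\theta_t)\leq Ct(\theta_t+\omega),\qquad\theta_t^n=c\,\pi^*e^{-(n+1)\psi_t},
\end{equation}
with $c>0$ constant.

If $\cE$ is polystable, then $N=0$ and $\ddc\psi_1=\theta_1=\dev^*\omega_{FS}$. So $\psi_1$ descends to a bounded psh metric on $X$ that solves the K\"ahler--Einstein equation. Together with \S\ref{easy} and Step 5, this proves C.

In general, for $C_1$ large, the closed form $\beta_t:=(1+C_1t)(\ddc\psi_t+C_1t\omega)$ satisfies
$$
\ddc\psi_t\leq\beta_t,\qquad0\leq\theta_t\leq\beta_t\leq\theta_t+Ct(\beta_t+\omega).
$$
Hence $\int_Z\beta_t^n=(\pi^*L)^n+O(t)$. Also $0\leq\beta_t^n-\theta_t^n\leq nCt(\beta_t+\omega)\wedge\beta_t^{n-1}$, so $\|\beta_t^n-\theta_t^n\|=O(t)$.

Let $u_t$ be the largest psh metric on $\pi^*L$ below $\psi_t$. It is $\Gamma$-invariant, so it descends to $X$, and $|u_t-\psi_1|\leq C|\log t|$. By \cite[Thm.~3.4]{Ber09}, the measure $(\ddc u_t)^n$ is the restriction of $(\ddc\psi_t)^n$ to the set $\{u_t=\psi_t\}$, on which $\ddc\psi_t\geq0$. Thus $(\ddc u_t)^n\leq\beta_t^n$. Comparing total masses gives
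\begin{equation}\label{first}
\|(\ddc u_t)^n-\theta_t^n\|=O(t).
\end{equation}

Since $\pi^*L$ is big, it has a singular metric $\chi\leq\psi_1$ with $\ddc\chi\geq\varepsilon\omega$ for some $\varepsilon>0$. The function $\gamma:=\psi_1-\chi$ satisfies $e^{\eta\gamma}\in L^1(Z)$ for some $\eta>0$. With $\delta:=C_1t/\varepsilon$, the metric $(\psi_t+\delta(\chi-C|\log t|))/(1+\delta)$ is psh and lies below $\psi_t$. Therefore
$$
0\leq\psi_t-u_t\leq Ct\,(|\log t|+\gamma).
$$
This is $O(t^{1/2})$ on the set $\{\gamma\leq t^{-1/2}\}$. The complement of this set has volume $O(e^{-\eta t^{-1/2}})$. Moreover, the measures $\pi^*e^{-(n+1)u_t}$ and $\theta_t^n$ are bounded by $t^{-C}\omega^n$, because $R\geq0$. With \eqref{gauss}, we get $\|c\,\pi^*e^{-(n+1)u_t}-\theta_t^n\|=O(t^{1/2})$. Combined with \eqref{first}, this yields
$$
\|\MA(u_t)-\mu_{u_t}\|=O(t^{1/2}).
$$

\noindent\underline{Lower bound for $\mathbf D$.} Put $v_j:=u_{2^{-j}}$ for large $j$. By \eqref{ding}, we have $\mathbf D(v_{j+1})\geq\mathbf D(v_j)-Cj2^{-j/2}$. So the sequence $\mathbf D(v_j)$ has a lower bound $d$. For any bounded psh metric $v$, applying \eqref{ding} again gives
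$$
\mathbf D(v)\geq d-C\left(\|v-\psi_1\|_\infty+j\right)2^{-j/2}.
$$
Letting $j\to\infty$, we obtain $\mathbf D\geq d$. This proves B and completes the proof of the main theorem. \qed

\subsection{Proof of the corollary}

A quotient $(\PP^n/G,\Delta_G)$ carries a spherical structure, whose charts are the local inverses of the quotient map. So it satisfies $(i)$ and $(ii)$.

Conversely, assume $(i)$ and $(ii)$. By A, the pair is klt and log Fano, with $a_i=1-1/m_i$. Its orbifold fundamental group is finite \cite[Thm.~2]{Bra21}. The local holonomy around $\Delta_i$ has order exactly $m_i$, so the holonomy group $G$ is finite. Let $X'\to X$ be the associated Galois cover. It has ramification index $m_i$ along $\Delta_i$, and $\dev$ is a single-valued, \'etale, $G$-equivariant map on a big open subset of $X'$.

We may assume that $Z$ dominates $X'$. Then $\dev\colon Z\to\PP^n$ is a morphism with $\dev^*\cO(1)\equiv\pi^*L$. Since $L$ is ample, it factors through a finite morphism $X'\to\PP^n$. This morphism is \'etale by purity of the branch locus, hence an isomorphism. Thus $(X,\Delta)\simeq(\PP^n/G,\Delta_G)$. \qed

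\section{Examples}

\subsection{Sharpness of the statement}

\begin{exem}\label{join}
Let $X\subset\PP^5$ be the join of two smooth cubic curves $C_1,C_2$ lying in disjoint planes. It is a normal complete intersection of two cubics, so $K_X\sim0$. It is resolved by a $\PP^1$-bundle $Z\to C_1\times C_2$. The exceptional divisor is the sum $S$ of two disjoint sections, and $K_Z+S\sim0$. So $X$ is not klt.

The bundle $\cT_Z(-\log S)$ is an extension of $\cO_Z^{\oplus2}$ by $\cO_Z$. Hence $\cO_Z\oplus\cT_Z(-\log S)$ is a numerically flat model of $\cE=\cO_X\oplus\cT_X$. By Theorem~\ref{flat}, the pair $(X,0)$ satisfies $(i)$ and $(ii)$.
\end{exem}

\begin{exem}\label{strict}
Let $0<a<\frac12$ be rational, let $H_j=\{x_j=0\}\subset\PP^n$, and set
$$
\Delta:=a\left(H_1+\{x_1=x_0\}\right)+2a\,(H_0+H_2+\dots+H_n).
$$
On $\{x_0=1\}$, consider the multivalued map
$$
\left(\int^{x_1}\frac{\mathrm d\zeta}{\zeta^a(\zeta-1)^a},\ x_2^{1-2a},\ \dots,\ x_n^{1-2a}\right).
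$$
It has the required local form along the components of $\Delta$ other than $H_0$. This also holds along $H_0$, where the integral equals $x_1^{1-2a}g(1/x_1)$ up to a constant, with $g(0)\neq0$. So it defines a projective structure on $(\PP^n,\Delta)$. The holonomy consists of Euclidean isometries of $\C^n$, so it is block-unitary, and the pair satisfies $(i)$ and $(ii)$. It contains rotations with different centres in the first coordinate, so it is infinite.

Rescaling $x_0$ degenerates the pair to $(\PP^n,2a\sum_jH_j)$, which is spherical by Proposition~\ref{smooth} below and so has vanishing Futaki character. The original pair is therefore not K-polystable, and it has no K\"ahler--Einstein metric \cite{Ber16}. By C, its canonical extension is semistable but not polystable.
\end{exem}

\subsection{Log smooth pairs}

The log smooth quotients of $\PP^2$ are determined in \cite[Sect.~5.2]{Dai25}. The main theorem extends this classification to all dimensions and all rational coefficients.

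\begin{prop}\label{smooth}
Let $(X,\Delta)$ be log smooth with $K_X+\Delta\not\equiv0$. Then $(i)$ and $(ii)$ hold if and only if $(X,\Delta)\simeq(\PP^n,a(H_0+\dots+H_n))$ for some $0\leq a<1$.
\end{prop}

\begin{proof}
These pairs carry the spherical structure $[x_0^{1-a}:\dots:x_n^{1-a}]$, so they satisfy $(i)$ and $(ii)$.

Conversely, assume $(i)$ and $(ii)$. Since $L$ is ample, $K_X$ is not nef. On any curve of $Z$ not lying above $|\Delta|$ and not contracted by $\pi$, the bundle $\widetilde\cT$ is ample. It maps to $\pi^*\cT_X$ by Lemma~\ref{extension}, and this map is an isomorphism above a general point $x\in X$. So $\cT_X$ is ample on every curve through $x$. Mori's theorem, in the form \cite[Thm.~V.3.2]{Kol96}, gives $X\simeq\PP^n$.

Let $d_i:=\deg\Delta_i$ and $d:=\sum a_id_i$. On a Kawamata cover, $\cT$ is the kernel of the surjection from $f^*\cT_X$ onto $\bigoplus_i\cO(f^*\Delta_i)_{|a_if^*\Delta_i}$. Taking for $H$ a hyperplane, we find
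$$
\frac{\ch_2(\cT)\cdot H^{n-2}}{\deg f}=\frac{n+1}2-\frac12\sum_id_i^2a_i(2-a_i).
$$
Condition $(ii)$ then reads
$$
\sum_ia_id_i\Big(d-(n+1)\big(2-d_i(2-a_i)\big)\Big)=0.
$$
If $d_i\geq2$, the bracket is positive. If $d_i=1$, it equals $d-(n+1)a_i$. In that case, B and the valuative criterion \cite{Fuj19} applied to $\Delta_i$ give $1-a_i\geq(n+1-d)/(n+1)$, so the bracket is nonnegative. Hence all $d_i=1$ and all $a_i=d/(n+1)$. So $\Delta$ is either zero or supported on $n+1$ hyperplanes in general position, with equal coefficients.
\end{proof}

\end{document}
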